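\documentclass{amsart}
\usepackage{amsmath,amssymb,bm,hyperref}

\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\f}{{\bm{f}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\con}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
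\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Undecidability of the realization problem]{Undecidability of the realization problem for cohomological support varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the realization problem for cohomological support varieties over local rings has no algorithmic solution, for modules or for complexes, even when the ring is fixed. For each recursively enumerable set of integers we construct an artinian Gorenstein ring of characteristic zero and a one-parameter family of linear subspaces whose realizable members are indexed by exactly that set. The construction hides matrix equations among the perturbations of a hypersurface that Tor cannot detect.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $R=Q/I$, where $(Q,\n)$ is a power series ring over $k$ and $I\con\n^2$. The cohomological support variety $\V_R(X)$ of a bounded complex $X$ of finitely generated $R$-modules is a cone in $I/\n I$. It records the hypersurfaces $Q/(f)$, with $f\in I$, over which $X$ has infinite projective dimension. Our subject is the realization problem, posed by Pollitz \cite{Pol21} (see also \cite[Question 1]{FF}): \emph{Given $R$, which cones in $I/\n I$ are support varieties?} It has been asked both for modules and for complexes.

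Over a complete intersection every closed cone occurs, by work of Bergh \cite{Ber} and of Avramov and Iyengar \cite{AI07}. The best result beyond that case is the following classification by Briggs, Grifo and Pollitz \cite{BGP24}: \emph{If $R$ is Golod, then the variety of a nonzero complex is either $I/\n I$ or a conical hypersurface, and all of these occur.} The same paper bounds the dimensions of support varieties from below. Rings with monomial relations are studied in \cite{BGP25}, \cite{FF} and \cite{Gin}.

Our main result, Theorem \ref{tA}, shows that no classification of this kind exists in general.

\begin{Theorem}
Assume that $k$ has characteristic zero, and let $\Sigma\con\Z$ be recursively enumerable. There exist an artinian Gorenstein ring $R=Q/I$ and coordinates $\chi_1,\ldots,\chi_n$ on $I/\n I$ such that, for $\lambda\in k$ and
$$L_\lambda=\{\chi_1+\lambda\chi_2+\lambda^2\chi_3=\chi_4=\chi_5=\chi_6=\chi_7=0\},$$
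the following are equivalent:
\begin{enumerate}
\item $\lambda\in\Sigma$;
\item $L_\lambda$ is the variety of a finitely generated $R$-module;
\item $L_\lambda$ is the variety of a bounded complex of finitely generated $R$-modules.
\end{enumerate}
Over a second such ring, \emph{(1)} and \emph{(2)} are equivalent for the codimension two subspaces $\{\chi_1+\lambda\chi_2+\lambda^2\chi_3=\chi_4=0\}$.
\end{Theorem}

For example, there is a ring over which $L_\lambda$ is a support variety exactly when $\lambda$ is a prime number. Thus the realizable subspaces need not form a constructible subset of the Grassmannian. A set $\Sigma$ that is not recursive gives a single ring over which the realization problem is undecidable (Corollary \ref{cA}).

The idea comes from Pollitz's study \cite{Pol} of perturbations, which extends a theorem of Avramov and Iyengar \cite{AI18}. It says that adding an element of $\n\ann_Q(M)$ to a defining equation does not change $\Tor(k,M)$. We use this to build rings. Start with a regular sequence $\f$, and adjoin further equations that lie in $\n\ann_Q(M)$ for the intended module $M$. The variety of $M$ is then a linear space known in advance, but the added equations still determine whether $M$ exists. Cyclic modules with linear varieties were obtained in a related way in \cite{BGP22}. Modules of higher rank allow us to encode noncommutative equations in the commutative ring $R$. Most of the work goes into showing that these equations also constrain complexes, on which ring elements may act null-homotopically. An earlier use of Diophantine equations to prove undecidability in homological algebra is due to Anick \cite{Ani}.

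When the ring is allowed to vary, the method works in every characteristic. The next result is Theorem \ref{tB}.

\begin{Theorem}
From a finite presentation of an associative $k$-algebra $A$ one can construct an artinian Gorenstein ring $R=Q/I$ and a linear subspace $L\con I/\n I$ for which the following are equivalent:
\begin{enumerate}\setcounter{enumi}{3}
\item $A$ has a nonzero finite dimensional module;
\item $L$ is the variety of a finitely generated $R$-module;
\item $L$ is the variety of a bounded complex of finitely generated $R$-modules.
\end{enumerate}
\end{Theorem}

Section 2 recalls support varieties and derives from the perturbation theorem a criterion for realizing a linear subspace. Section 3 prepares the matrix equations. Section 4 contains the two lemmas that handle complexes, a product formula and a trace formula. The rings are constructed, and the theorems proved, in Section 5.

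\section{Homological Preliminaries}

Throughout, $k$ is an algebraically closed field, $(Q,\n)$ is a power series ring over $k$ in finitely many variables, and $R=Q/I$ is artinian with $I\con\n^2$.

\begin{chunk}
An \emph{$R$-complex} is a bounded complex of finitely generated $R$-modules, graded homologically. It is \emph{nonzero} if its homology is nonzero. A complex with finitely generated total homology over a local ring is \emph{perfect} if its minimal free resolution is bounded. Equivalently, its Tor against the residue field is bounded. A perfect module over an artinian local ring is free.
\end{chunk}

\begin{chunk}\label{perturb}
Let $\fb\con\n$ be an ideal, $X$ a complex of $Q/\fb$-modules, and $f,f'$ nonzero elements of $\fb$. The following hold for all $i$:
\begin{enumerate}
\item If $f-f'\in\n\fb$, then $\Tor_i^{Q/(f)}(k,X)\cong\Tor_i^{Q/(f')}(k,X)$.
\item If $f\in\n\fb$, then $\Tor_i^{Q/(f)}(k,X)\cong\bigoplus_{j\geq0}\Tor^Q_{i-2j}(k,X)$.
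\end{enumerate}
These are \cite[5.7 and 5.10]{Pol} for one equation and the residue field. This case, the only one we need, was first proved in \cite[2.1]{AI18}.
\end{chunk}

\begin{chunk}
Write $\bar f$ for the class of $f\in I$ in $I/\n I$. The \emph{cohomological support variety} of an $R$-complex $X$ is
$$\V_R(X):=\{0\}\cup\{\bar f : f\in I\smallsetminus\n I\text{ and $X$ is not perfect over }Q/(f)\}.$$
By \ref{perturb}(1), the condition depends only on $\bar f$. See \cite{Jor}, \cite{AI18} and \cite{Pol21} for this definition and its equivalent in terms of cohomology operators.
\end{chunk}

\begin{chunk}\label{dade}
Let $\f=f_1,\ldots,f_c$ be a $Q$-regular sequence in $I$. An $R$-complex is perfect over $Q/(\f)$ if and only if it is perfect over $Q/(f)$ for every nonzero $k$-linear combination $f$ of $\f$. For modules this is due to Avramov \cite{Avr}; see also \cite[2.5]{AB}. The case of a complex follows on passing to a high syzygy over $Q/(\f)$.
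\end{chunk}

\begin{chunk}\label{B}
We apply \ref{dade} when $f_i=x_i^N\in I$, where $x_1,\ldots,x_c$ are among the variables of $Q$ and $N\geq2$. Set
$$B:=k[x_1,\ldots,x_c]/(\f),\qquad \m:=(x_1,\ldots,x_c)B,\qquad y:=x_1\cdots x_c.$$
The ring $B$ is self-injective, and $s:=y^{N-1}$ spans its socle.

An $R$-complex $X$ is perfect over $Q/(\f)$ if and only if it is perfect over $B$. Indeed, $Q/(\f)$ is flat over $B$, which gives one implication. The closed fiber $T$ is regular, so the other follows from
$$k\otimes^{\mathrm L}_{Q/(\f)}X\simeq k\otimes^{\mathrm L}_T(k\otimes^{\mathrm L}_BX).$$
\end{chunk}

\begin{proposition}\label{criterion}
In the setting of \ref{B}, suppose that $I=(\f)+I'$ for an ideal $I'$, and that $\f$ is linearly independent modulo $I'+\n I$. Let $L$ be the image of $I'$ in $I/\n I$, a subspace of codimension $c$.
\begin{enumerate}
\item An $R$-complex $X$ with $\V_R(X)\con L$ is perfect over $B$.
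\item Let $M$ be a nonzero $Q/(\f)$-module that is free of finite rank over $B$. If $I'\con\n\ann_Q(M)$, then $M$ is an $R$-module and $\V_R(M)=L$.
\end{enumerate}
\end{proposition}

\begin{proof}
No nonzero linear combination of $\f$ has its class in $L$, so (1) follows from \ref{dade} and \ref{B}.

For (2), note that $I\con\fb:=\ann_Q(M)$. Write $f\in I\smallsetminus\n I$ as $f'+g$, where $f'$ is a $k$-linear combination of $\f$ and $g\in I'+\n I\con\n\fb$. Then $\bar f\in L$ exactly when $f'=0$. If $f'\neq0$, then $M$ is perfect over $Q/(f')$ by \ref{B} and \ref{dade}, hence over $Q/(f)$ by \ref{perturb}(1). If $f'=0$, then $\Tor^{Q/(f)}(k,M)$ is unbounded by \ref{perturb}(2).
\end{proof}

\section{Matrix Equations}

Our rings will record linear relations among matrices, and products of matrices that commute. This section shows that such equations are expressive enough. Systems of a similar shape underlie Slofstra's undecidability results for nonlocal games \cite{Slo}.

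\begin{definition}\label{system}
A \emph{colored system} consists of noncommuting unknowns $a_1,\ldots,a_m$, each assigned a color, and finitely many equations
\begin{equation}\label{eqn}
\alpha+\sum_i\beta_ia_i+\sum_{i\sim j}\gamma_{ij}a_ia_j=0
\end{equation}
with coefficients in $k$. Here $i\sim j$ means that $a_i$ and $a_j$ have the same color. We require $a_ia_j-a_ja_i=0$ to be among the equations whenever $i\sim j$. A \emph{solution} is a family of endomorphisms of a nonzero finite dimensional $k$-vector space satisfying the equations.
\end{definition}

The next proof uses the classical device of recovering an associative product from the Jordan product of $3\times3$ matrices (cf.\ \cite{JR}).

\begin{lemma}\label{jordan}
From a finite presentation of a $k$-algebra $A$ one can construct a colored system that has a solution if and only if $A$ has a nonzero finite dimensional module.
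\end{lemma}

\begin{proof}
Put $a\circ b:=ab+ba$. For unknowns $a$ and $b$ of any colors, $a\circ b$ may be used in an equation: introduce an unknown $z$ of a new color, impose $z=a+b$, and write $z^2-a^2-b^2$.

After adding generators, we may assume that $A$ has generators $b_1,\ldots,b_n$ and relations of the form $\sum_{i,j\geq0}c_{ij}b_ib_j=0$, where $b_0=1$. Take unknowns $E_1,E_2,E_3$ of one color, and unknowns $F_i,G_i$ for $0\leq i\leq n$, each of its own color. Require the $E_p$ to be orthogonal idempotents with sum $1$, and impose
\begin{gather*}
E_1\circ F_i=E_2\circ F_i=F_i,\qquad E_2\circ G_i=E_3\circ G_i=G_i,\\
F_0^2=E_1+E_2,\qquad G_0^2=E_2+E_3,\\
F_i\circ G_0=F_0\circ G_i,\qquad \sum c_{ij}\,F_i\circ G_j=0,
\end{gather*}
the last for each relation of $A$.

A representation of $A$ by matrices $b_i$ gives a solution in $3\times3$ block matrices. Let $E_p$ be the diagonal idempotents. Let $F_i$ have $b_i$ in position $(1,2)$ and its transpose in position $(2,1)$, and define $G_i$ in the same way with positions $(2,3)$ and $(3,2)$.

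Conversely, write a solution in block form with respect to the $E_p$. By the first row of equations, $F_i$ vanishes outside positions $(1,2),(2,1)$, and $G_i$ vanishes outside $(2,3),(3,2)$. By the second row, $(F_0)_{12}$ and $(G_0)_{23}$ are invertible. Use them to identify the three summands, which are therefore nonzero. The $(1,3)$ blocks of the third row now say that $(F_i)_{12}=(G_i)_{23}$, and that these matrices satisfy the relations of $A$.
\end{proof}

The following lemma is a form of the known description of the scalars that are sums of four idempotents (cf.\ \cite{KRS}). We include a proof.

\begin{lemma}\label{four}
Assume that $k$ has characteristic zero and let $\nu\in k$. There are square matrices $a_1,\ldots,a_4$ of positive size with
$$a_1+a_2+a_3+a_4=4\quad\text{and}\quad a_1^2=a_2^2=a_3^2=a_4^2=\nu^2$$
if and only if $\nu$ is a nonzero integer.
\end{lemma}

\begin{proof}
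Index the matrices by the four vectors $\epsilon\in\{\pm1\}^3$ with $\epsilon_1\epsilon_2\epsilon_3=1$. The quadruples with sum $4$ are those of the form $a_\epsilon=1+\sum_j\epsilon_jK_j$. Let $(i,j,l)$ range over the cyclic permutations of $(1,2,3)$. Since
$$a_\epsilon^2=1+\sum_jK_j^2+\sum_{(i,j,l)}\epsilon_l(K_iK_j+K_jK_i+2K_l),$$
the conditions on the squares are equivalent to
\begin{equation}\label{anti}
K_iK_j+K_jK_i=-2K_l,\qquad 1+K_1^2+K_2^2+K_3^2=\nu^2.
\end{equation}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, so that $\sigma_j^2=1$ and $\sigma_i\sigma_j=-\sigma_j\sigma_i=\sqrt{-1}\,\sigma_l$. If \eqref{anti} holds, then the matrices $T_j=-K_j\otimes\sigma_j$ satisfy
\begin{equation}\label{sl2}
T_iT_j-T_jT_i=2\sqrt{-1}\,T_l,\qquad 1+T_1^2+T_2^2+T_3^2=\nu^2.
\end{equation}
Conversely, if \eqref{sl2} holds, then the matrices $K_j=T_j\otimes\sigma_j$ satisfy \eqref{anti}. The commutation relations in \eqref{sl2} define a representation of $\mathfrak{sl}_2$, and the Casimir element $1+\sum T_j^2$ acts by $d^2$ on the simple representation of dimension $d$. Hence \eqref{sl2} is solvable exactly when $\nu^2=d^2$ for some integer $d\geq1$.
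\end{proof}

\begin{proposition}\label{dioph}
Assume that $k$ has characteristic zero, and let $\Sigma\con\Z$ be recursively enumerable. There is a colored system with four colors and integer coefficients such that:
\begin{enumerate}
\item in every solution, $a_2=a_1^2$ and all eigenvalues of $a_1$ lie in $\Sigma$;
\item for every $\lambda\in\Sigma$ there is a solution in which $a_1$ is the scalar $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is a polynomial $D\in\Z[t_1,\ldots,t_l]$ such that $\Sigma$ is the set of first coordinates of the zeros of $D$ in $\Z^l$.

For $1\leq j\leq2l$, take four unknowns, one of each color, declare them equal, and call their common value $\nu_j$. Take four more, one of each color, and impose on them the equations of Lemma \ref{four} with $\nu=\nu_j$. Finally, take $a_1$ and $a_2$ of the first color, with
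$$a_1=\nu_1-\nu_2,\qquad a_2=a_1^2,\qquad D(\nu_1-\nu_2,\ldots,\nu_{2l-1}-\nu_{2l})=0.$$
The last equation is broken into quadratic ones by means of further unknowns of the first color. Add the commutators required in Definition \ref{system}.

In a solution, each $\nu_j$ commutes with every unknown. If $\lambda$ is an eigenvalue of $a_1$, the $\nu_j$ therefore have a nonzero joint eigenspace inside $\Ker(a_1-\lambda)$, and all unknowns preserve it. By Lemma \ref{four} the $\nu_j$ act there as integers, so $\lambda\in\Sigma$.

For (2), choose an integer zero of $D$ with first coordinate $\lambda$, and write its coordinates as differences $\nu_{2j-1}-\nu_{2j}$ of nonzero integers. Lemma \ref{four} provides a quadruple of matrices for each $\nu_j$. Letting these quadruples act on separate factors of a tensor product gives the required solution.
\end{proof}

\section{Compressions}

In this section we keep the setting of \ref{B}, and $X$ is a nonzero $R$-complex that is perfect over $B$. The ring $R$ need not act on the minimal $B$-free resolution of $X$. We examine what remains of the action.

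\begin{chunk}\label{compress}
Let $\iota\colon P\to X$ be a minimal free resolution over $B$. It is a bounded complex of injective $B$-modules, so there is a morphism $\pi\colon X\to P$ with $\pi\iota$ homotopic to the identity. By minimality $\pi\iota$ is the identity modulo $\m$, hence invertible. After modifying $\pi$ we have $\pi\iota=1$. Thus, as complexes of $B$-modules,
$$X=P\oplus C\quad\text{with $C=\Ker\pi$ acyclic.}$$
The \emph{compression} of $z\in R$ is the morphism $[z]:=\pi z\iota\colon P\to P$. The assignment $z\mapsto[z]$ is $B$-linear, and $[1]=1$. We fix a homogeneous basis of $P$ and view $[z]$ as a matrix over $B$. When $X$ is a module we take $P=X$, so that $[z]$ is multiplication by $z$.
\end{chunk}

Compression is not multiplicative in general, but it is so for the following pairs.

\begin{lemma}\label{product}
Let $S\con\{1,\ldots,c\}$, and set $\fa=(x_t:t\in S)B$ and $\fa'=(x_t:t\notin S)B$. If $z,z'\in R$ satisfy $\fa z=0=\fa'z'$, then $[zz']=[z][z']$.
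\end{lemma}

\begin{proof}
The morphism $[zz']-[z][z']=\pi z(1-\iota\pi)z'\iota$ factors as
$$P\twoheadrightarrow P/\fa'P\xrightarrow{(1-\iota\pi)z'\iota}C\xrightarrow{\ \pi z\ }(0:_P\fa)\hookrightarrow P.$$
Let $\phi\colon P/\fa'P\to(0:_P\fa)$ be the composite of the two middle maps. It is zero in the derived category of $B$, because $C$ is acyclic.

Write $B=B_1\otimes_kB_2$, where $B_1$ is generated by the variables indexed by $S$ and $B_2$ by the others. Then $B/\fa'\cong B_1\otimes_kk$ and $(0:_B\fa)\cong k\otimes_kB_2$. Therefore
$$\Ext_B(B/\fa',(0:_B\fa))\cong\Ext_{B_1}(B_1,k)\otimes_k\Ext_{B_2}(k,B_2),$$
and this is concentrated in degree zero since $B_2$ is self-injective. As $P$ is bounded and free, it follows that the complex $\Hom_B(P/\fa'P,(0:_P\fa))$ computes morphisms in the derived category. Hence $\phi$ is a boundary in it. This complex is annihilated by $\fa+\fa'=\m$, while its differential is given by matrices with entries in $\m$. So its differential vanishes, and $\phi=0$.
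\end{proof}

The second lemma relates a compression to the support variety. Traces are taken on total homology, without signs.

\begin{lemma}\label{trace}
Set $x=x_1$, and let $u$ be a variable of $Q$, different from $x_1,\ldots,x_c$, with $xu\in I$. There is a unique endomorphism $\theta$ of the complex $P/xP$ such that $[u]=x^{N-1}\theta$. If $\lambda\in k$ and $X$ is perfect over $Q/(xu-\mu x^N)$ for every $\mu\in k\smallsetminus\{\lambda\}$, then
$$\tr\h(\theta)=\lambda\cdot\dim_k\h(P/xP).$$
\end{lemma}

\begin{proof}
As $x[u]=0$, the morphism $[u]$ induces a morphism $P/xP\to(0:_Px)$. Multiplication by $x^{N-1}$ is an isomorphism between these complexes, which we use to identify them. This gives $\theta$.

For $\mu\in k$ put $u_\mu=u-\mu x^{N-1}$. Perturb the mapping cone of $x\colon X\to X$ by $u_\mu$, to obtain the differential module
$$Y_\mu=X\oplus X,\qquad (a,b)\mapsto(\partial a+xb,\ u_\mu a-\partial b).$$
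Over $Q/(xu_\mu)$, the module $Q/(x)$ has the periodic free resolution with differentials $x$ and $u_\mu$. Hence $\h(Y_\mu)$ is the sum of $\Tor_i^{Q/(xu_\mu)}(Q/(x),X)$ over two consecutive large values of $i$. By hypothesis, $\h(Y_\mu)=0$ for $\mu\neq\lambda$.

The subspace $0\oplus(0:_Xx)$ of $Y_\mu$ is stable under the differential. Since $u_\mu X\con(0:_Xx)$, the quotient is the mapping cone of the injection $x\colon X/(0:_Xx)\to X$, which is quasi-isomorphic to $X/xX$. So $\h(Y_\mu)=0$ if and only if the connecting map
$$\Delta_\mu=\h(u_\mu)+\delta\colon\h(X/xX)\longrightarrow\h(0:_Xx)$$
is bijective. Here $\delta$ sends the class of $a$, where $\partial a=-xb$, to the class of $-\partial b$. It has degree $-2$ and depends only on the structure of $X$ over $B$, so $\delta=\delta_P\oplus\delta_C$. The same argument, applied to the acyclic mapping cone of $x\colon C\to C$, shows that $\delta_C$ is bijective. With respect to $X=P\oplus C$ we can write
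$$\Delta_\mu=\begin{pmatrix}\h(\theta)-\mu+\delta_P&\beta\\ \alpha&\gamma_\mu+\delta_C\end{pmatrix}.$$
The maps $\alpha,\beta,\gamma_\mu$ have degree zero, $\alpha$ and $\beta$ do not depend on $\mu$, and $\gamma_\mu$ is affine in $\mu$. The map $\gamma_\mu\delta_C^{-1}$ raises degrees, so it is nilpotent and $\gamma_\mu+\delta_C$ is invertible. Thus $\Delta_\mu$ is bijective if and only if its Schur complement
$$\Phi(\mu)=\delta_P+(\h(\theta)-\mu)-\sum_{j\geq1}\beta\,\delta_C^{-1}(-\gamma_\mu\delta_C^{-1})^{j-1}\alpha$$
is bijective. The $j$th term of the sum has homological degree $2j$, and degree at most $j-1$ in $\mu$.

Let $d=\dim_k\h(P/xP)$, and write $\Phi(\mu)$ in a homogeneous basis. A nonzero entry has homological degree $2j$ for some $j\geq-1$; call $j+1$ its weight. The degree of an entry in $\mu$ is at most its weight. It falls short by at least one if $j=0$ and the entry is off the diagonal, and by at least two if $j\geq1$.

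In each nonzero term of the expansion of $\det\Phi(\mu)$ the numbers $j$ add up to zero, so the weights add up to $d$. A term other than the diagonal one either contains an entry with $j\geq1$, or has $j=0$ throughout and contains at least two off-diagonal entries. In both cases its degree in $\mu$ is at most $d-2$. Consequently
$$(-1)^d\det\Phi(\mu)=\mu^d-\tr\h(\theta)\,\mu^{d-1}+\text{terms of lower degree}.$$
This polynomial has no root other than $\lambda$, so it equals $(\mu-\lambda)^d$. Comparing the coefficients of $\mu^{d-1}$ finishes the proof.
\end{proof}

\section{Realizable Subspaces}

\begin{notation}\label{frames}
Fix a colored system with unknowns $a_1,\ldots,a_m$ and colors $1,\ldots,r$. Allowing unused colors, we assume $r\geq3$. We choose the integers $c$ and $N$ of \ref{B}, and monomials $q_e,q_e'$ for each color $e$, in one of two ways.

\emph{Type I.} Let $c=2$ and $N=4r+4$, and set
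$$q_e=x_1^{2e}x_2^{N-2-2e},\qquad q_e'=x_1^{N-2-2e}x_2^{2e}.$$

\emph{Type II.} Let $c=r+1$ and $N=4$. With $S_e=\{e,c\}$, set
$$q_e=\prod_{t\in S_e}x_t^2,\qquad q_e'=\prod_{t\notin S_e}x_t^2.$$

In both types $q_eq_e'=y^{N-2}$, and every other product of two of these $2r$ monomials, squares included, is zero in $B$. In type I this is because one of the two exponents is at least $N$. In type II it is because the two factors have a variable in common. When $a_i$ has color $e$, we write $p_i=q_e$ and $p_i'=q_e'$.
\end{notation}

\begin{construction}\label{ring}
Let $Q_0$ be the power series ring over $k$ in $x_1,\ldots,x_c$ and $w_i,w_i'$ for $1\leq i\leq m$, and let $\n_0$ be its maximal ideal. Let $J$ be the ideal generated by:
\begin{enumerate}
\item the elements $w_i^2$ and $(w_i')^2$, and the elements $bw_i$ and $b'w_i'$ for all monomials $b,b'$ in $x_1,\ldots,x_c$ such that $bp_i=0$ and $b'p_i'=0$ in $B$;
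\item the elements $p_i'w_i-p_iw_i'$;
\item for each equation \eqref{eqn} of the system, the element
$$\alpha y^{N-2}+\sum_i\beta_ip_i'w_i+\sum_{i\sim j}\gamma_{ij}w_iw_j'.$$
\end{enumerate}
Define
$$R_0:=Q_0/((\f)+\n_0J).$$
Every variable is nilpotent in $R_0$, so this ring is artinian. Note that $J$ vanishes on each coordinate axis $x_t$.
\end{construction}

\begin{lemma}\label{forward}
Let $(a_i)$ be a solution on a vector space $W$. Then $M=B\otimes_kW$ is a $Q_0$-module annihilated by $(\f)+J$, where $w_i$ acts as $p_i\otimes a_i$ and $w_i'$ acts as $p_i'\otimes a_i$.
\end{lemma}

\begin{proof}
By \ref{frames}, the only products of two of these operators that can be nonzero are $w_iw_j'=y^{N-2}\otimes a_ia_j$ and $w_j'w_i=y^{N-2}\otimes a_ja_i$ with $i\sim j$. These agree. So the variables act as commuting nilpotent operators. The generators (1) and (2) clearly act as zero, and a generator (3) acts as $y^{N-2}$ tensored with the left side of \eqref{eqn}.
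\end{proof}

Only $\n_0J$ vanishes in $R_0$, but this is enough to recover the equations.

\begin{lemma}\label{backward}
Let $X$ be a nonzero $R_0$-complex that is perfect over $B$. In type I, assume that $X$ is a module. Then the system has a solution by matrices $a_i$ over $k$ such that, in the notation of \ref{compress},
$$yp_i'[w_i]=s\,a_i.$$
\end{lemma}

\begin{proof}
It suffices to find matrices $a_i$ and $a_i'$ over $k$ with
\begin{equation}\label{three}
yp_i'[w_i]=s\,a_i,\qquad yp_i[w_i']=s\,a_i',\qquad y[w_iw_j']=s\,a_ia_j'\ \text{ for }i\sim j.
\end{equation}
Indeed, $yJ=0$ in $R_0$ and compression is $B$-linear. So the generators \ref{ring}(2) give $a_i=a_i'$, and then the generators \ref{ring}(3) give the equations of the system.

\emph{Type I.} Here $[w_iw_j']=[w_i][w_j']$, since $X$ is a module. Write $p_i=x_1^ex_2^{e'}$, so that $e,e'\geq2$ and $e+e'=N-2$. By \ref{ring}(1), the entries of $[w_i]$ are annihilated by the monomial ideal $\m\cdot(x_1^{N-e},x_2^{N-e'})$, and hence so is each monomial occurring in them. Such a monomial is divisible by $p_i$, or else it is one of $x_1^{e-1}x_2^{N-1}$ and $x_1^{N-1}x_2^{e'-1}$. Therefore
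$$[w_i]\equiv p_ia_i\pmod{\m^{N-1}}$$
for a matrix $a_i$ over $k$. Likewise $[w_i']\equiv p_i'a_i'$. As $y\in\m^2$ and $\m^{2N-1}=0$, we obtain \eqref{three}.

\emph{Type II.} Let $a_i$ have color $e$, and put $S=S_e$. Let $\xi$ be the product of the variables indexed by $S$ and $\xi'$ the product of the remaining $x_t$. Thus $y=\xi\xi'$, $p_i=\xi^2$ and $p_i'=(\xi')^2$. Set $z_i=\xi w_i$ and $z_i'=\xi'w_i'$. For $t\in S$ we have
$$x_tz_i=(\xi/x_t)\cdot x_t^2w_i\in\n_0J.$$
Similarly $x_tz_i'\in\n_0J$ for $t\notin S$, because the complement of $S$ has at least two elements. In the notation of Lemma \ref{product}, this says $\fa z_i=0=\fa'z_i'$ in $R_0$. Since $(0:_B\fa)=\xi^3B$ and $(0:_B\fa')=(\xi')^3B$, there are matrices $\tilde a_i,\tilde a_i'$ over $B$ with
$$[z_i]=\xi^3\tilde a_i,\qquad[z_i']=(\xi')^3\tilde a_i'.$$
Let $a_i,a_i'$ be their reductions modulo $\m$. The first two equalities in \eqref{three} follow at once. For $i\sim j$, Lemma \ref{product} gives
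$$y[w_iw_j']=[z_iz_j']=[z_i][z_j']=s\,a_ia_j',$$
which is the third.
\end{proof}

\begin{chunk}\label{gor}
Let $R_1=Q_1/I_1$ be a minimally presented artinian quotient of a power series ring over $k$. The trivial extension $R=R_1\ltimes\Hom_k(R_1,k)$ is an artinian Gorenstein local ring. Adjoin to $Q_1$ variables $\bm v$ that map to minimal generators of $\Hom_k(R_1,k)$. This gives a minimal presentation
$$R=Q/(I_1Q+K),\qquad Q=Q_1[[\bm v]],\qquad K\con\n\cdot(\bm v).$$
We regard a $Q_1$-module $M$ as a $Q$-module on which $\bm v$ acts as zero. Then $K\con\n\ann_Q(M)$.
\end{chunk}

We can now prove the two theorems of the introduction.

\begin{theorem}\label{tA}
Assume that $k$ has characteristic zero. Let $\Sigma\con\Z$ be recursively enumerable and let $c\in\{2,5\}$. There exist an artinian Gorenstein ring $R=Q/I$ and coordinates $\chi_1,\ldots,\chi_n$ on $I/\n I$ such that the nonzero subspaces
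$$L_\lambda=\{\chi_1+\lambda\chi_2+\lambda^2\chi_3=\chi_4=\cdots=\chi_{c+2}=0\},\qquad\lambda\in k,$$
of codimension $c$ have the following properties:
\begin{enumerate}
\item If $\lambda\in\Sigma$, then $L_\lambda=\V_R(M)$ for a finitely generated $R$-module $M$.
\item Let $X$ be a nonzero $R$-complex, assumed to be a module if $c=2$. If $\V_R(X)\con L_\lambda$, then $\lambda\in\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Construction \ref{ring} to the four-colored system of Proposition \ref{dioph}, with type I if $c=2$ and type II if $c=5$. Let $R_1$ be the quotient of $R_0[[u_1,u_2]]$ by the elements
$$h_j=x_1u_j,\qquad u_j^3,\qquad g_j=(x_2\cdots x_c)^{N-1}u_j-yp_j'w_j\qquad(j=1,2).$$
Let $R=Q/I$ be obtained from $R_1$ as in \ref{gor}. Thus $I=(\f,h_1,h_2)+I_0$, where $I_0$ is generated by $\n_0J$, $K$, and the elements $u_j^3$ and $g_j$.

We claim that $\f,h_1,h_2$ are linearly independent modulo $I_0+\n I$. Consider the homomorphisms $Q\to k[[t]]$ given either by $x_i\mapsto t$ for one $i\geq2$, or by $x_1\mapsto t$ and $u_j\mapsto\mu_jt^{N-1}$ with $\mu_1,\mu_2\in k$. All other variables are sent to zero. Each of these maps $I$ into $(t^N)$ and $I_0+\n I$ into $(t^{N+1})$. They send $\sum\alpha_if_i+\beta_1h_1+\beta_2h_2$ to $\alpha_it^N$ and to $(\alpha_1+\beta_1\mu_1+\beta_2\mu_2)t^N$, respectively. The claim follows.

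Let $\chi_1,\ldots,\chi_n$ be dual to a basis of $I/\n I$ consisting of the classes of
$$f_1,\ h_1,\ h_2,\ f_2,\ldots,f_c,$$
followed by classes of elements of $I_0$. Then $L_\lambda$ is the image of the ideal
$$I_\lambda=I_0+(h_1-\lambda f_1,\ h_2-\lambda^2f_1),$$
and Proposition \ref{criterion} applies with $I'=I_\lambda$.

(1) Choose a solution with $a_1=\lambda$, and hence $a_2=\lambda^2$. Let $M$ be the module of Lemma \ref{forward}, and let $u_j$ act on it as $\lambda^jx_1^{N-1}$. The ideal $\ann_Q(M)$ contains $J$ and, for $j=1,2$, the elements
$$u_j^2,\qquad u_j-\lambda^jx_1^{N-1},\qquad\lambda^jy^{N-2}-p_j'w_j.$$
Moreover,
\begin{align*}
h_j-\lambda^jf_1&=x_1(u_j-\lambda^jx_1^{N-1}),\\
g_j&=(x_2\cdots x_c)^{N-1}(u_j-\lambda^jx_1^{N-1})+y(\lambda^jy^{N-2}-p_j'w_j).
\end{align*}
Together with \ref{gor}, this shows that $I_\lambda\con\n\ann_Q(M)$. Proposition \ref{criterion}(2) yields $\V_R(M)=L_\lambda$.

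(2) By Proposition \ref{criterion}(1), $X$ is perfect over $B$. Let $P$ be as in \ref{compress}, and let $(a_i)$ be the solution given by Lemma \ref{backward}. Write $[u_j]=x_1^{N-1}\theta_j$ as in Lemma \ref{trace}. Compressing the relation $g_j=0$ gives
$$(x_2\cdots x_c)^{N-1}[u_j]=s\,a_j,$$
so $\theta_j\equiv a_j$ modulo $\m$.

Let $n_1,\ldots,n_d$ be the eigenvalues of $\h(\theta_1)$, counted with multiplicity. Here $d=\dim_k\h(P/x_1P)$ is positive, because $P$ is minimal and nonzero. An endomorphism of $P/x_1P$ that vanishes modulo $\m$ is nilpotent. Applying this to the characteristic polynomial of $a_1$ evaluated at $\theta_1$, we see that each $n_i$ is an eigenvalue of $a_1$. Thus $n_i\in\Sigma$ by Proposition \ref{dioph}. Applying it to $\theta_2-\theta_1^2$, we see that $\tr\h(\theta_2)=\sum n_i^2$.

For $\mu\neq\lambda^j$ the class of $h_j-\mu f_1$ lies outside $L_\lambda$, so $X$ is perfect over $Q/(h_j-\mu f_1)$. Lemma \ref{trace}, applied to $u_1$ and to $u_2$, now gives
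$$\sum_{i=1}^dn_i=d\lambda\qquad\text{and}\qquad\sum_{i=1}^dn_i^2=d\lambda^2.$$
Hence $\lambda$ is rational and $\sum(n_i-\lambda)^2=0$. It follows that $\lambda=n_1\in\Sigma$.
\end{proof}

Taking for $\Sigma$ a recursively enumerable set that is not recursive gives the following.

\begin{corollary}\label{cA}
In characteristic zero there is an artinian Gorenstein ring $R$ for which no algorithm decides whether a subspace of codimension five, given by integral equations, is the variety of an $R$-complex. There is also such a ring for modules and subspaces of codimension two. \qed
\end{corollary}

\begin{theorem}\label{tB}
Let $k$ have any characteristic. From a finite presentation of a $k$-algebra $A$ one can construct an artinian Gorenstein ring $R=Q/I$ and a linear subspace $L\con I/\n I$ for which the following are equivalent:
\begin{enumerate}
\item $A$ has a nonzero finite dimensional module;
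\item $L=\V_R(M)$ for a finitely generated $R$-module $M$;
\item $L=\V_R(X)$ for an $R$-complex $X$.
\end{enumerate}
If condition \emph{(3)} is omitted, $L$ can be taken of codimension two.
\end{theorem}

\begin{proof}
Apply Construction \ref{ring} to the system of Lemma \ref{jordan}. Use type II for the first assertion and type I for the last. Let $R=Q/I$ be obtained from $R_0$ as in \ref{gor}, and let $L$ be the image of $I'=\n_0JQ+K$. Restriction to the coordinate axes, as in the preceding proof, shows that $\f$ is linearly independent modulo $I'+\n I$. Also $L\neq0$, since $I$ has height greater than $c$.

If (1) holds, the system has a solution. The module $M$ of Lemma \ref{forward} satisfies $I'\con\n\ann_Q(M)$, so $\V_R(M)=L$ by Proposition \ref{criterion}(2). Clearly (2) implies (3). Finally, a complex with variety $L$ is nonzero, and it is perfect over $B$ by Proposition \ref{criterion}(1). Lemmas \ref{backward} and \ref{jordan} then show that (3) implies (1) in type II, and that (2) implies (1) in type I.
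\end{proof}

\begin{corollary}
In any characteristic, there is no algorithm that takes an artinian Gorenstein ring $R=Q/I$ and a subspace $L\con I/\n I$, both defined over the prime field, and decides whether $L$ is the variety of an $R$-complex. The same holds for modules, even when $L$ has codimension two.
\end{corollary}

\begin{proof}
Bridson and Wilton \cite{BW} proved that no algorithm decides whether a finitely presented group $G$ has a nontrivial finite quotient. Let $g_1,\ldots,g_l$ generate the free product $G*G$. Form $A$ from its group algebra by freely adjoining elements $b_i$ subject to
$$\sum_ib_i(g_i-1)=1.$$
A finite dimensional representation of $G*G$ extends to $A$ exactly when it has no nonzero fixed vector.

If a nonzero representation of this kind exists, then $G$ has a nontrivial linear quotient. Finitely generated linear groups are residually finite, by Malcev's theorem, so $G$ has a nontrivial finite quotient. Conversely, let $H$ be such a quotient. Let one copy of $G$ act on $kH$ by the regular representation, and the other by its conjugate under a linear automorphism that moves the line of fixed vectors. The resulting representation has no nonzero fixed vector. The construction in Theorem \ref{tB} is effective and takes place over the prime field, so the assertions follow.
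\end{proof}

\begin{remark}
The problems for modules and for complexes are different, already for hyperplanes. Every hyperplane $H\con I/\n I$ is the variety of a complex (cf.\ \cite{Pol19}). To see this, let $K^R$ be the Koszul complex on the variables. Let $Z$ be the module of cycles whose classes in $\h_1(K^R)\cong I/\n I$ lie in $H$, and take $X=(K^R_1/Z\to K^R_0)$. For $f\in I\smallsetminus\n I$, the morphism $K^{Q/(f)}\to X$ is bijective on $\h_0$. If $\bar f\notin H$, it is a quasi-isomorphism, so $X$ is perfect over $Q/(f)$. If $\bar f\in H$, it is zero on $\h_1$, so $X$ splits over $Q/(f)$ into two shifted copies of $k$. Thus $\V_R(X)=H$.

Now take $Q=k[[x,u,v]]$ and $I=(u^2,\,uv-x^2)+\n^3$, so that $x^3\notin\n I$. A module whose variety omits the class of $x^3$ is free over $k[x]/(x^3)$, by \ref{B}. As $x^2u=x^2v=0$, the elements $u$ and $v$ act modulo $x^2$ as $xa$ and $xb$ for matrices $a,b$ over $k$. The relations give $a^2=0$ and $ab=1$, so the module is zero. Hence no hyperplane omitting the class of $x^3$ is the variety of a module.

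For complexes over a fixed ring of characteristic zero, the least codimension in which realizability of linear subspaces can be undecidable therefore lies between two and five. We have not determined it.
\end{remark}

\end{document}
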